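\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\pr}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal maximal regularity of the time-periodic linearized Navier-Stokes system in a moving frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time-periodic linearized Navier-Stokes system is considered in a frame performing an arbitrary time-periodic rigid motion. In the whole space $\R^n$, the best constants in the $L^p(L^q)$--$L^r(L^s)$ estimates of the velocity are determined, up to factors depending only on the dimension and the exponents. They are explicit functions of the period, the translational speed and the Diophantine properties of the angular velocity. In exterior domains, maximal regularity is established without any compatibility condition between rotation and period. The rationality condition of earlier work is shown to be necessary and sufficient for one particular term of the usual Oseen estimate.
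\end{abstract}

\section{Introduction}

Let $n\ge2$, $T>0$, and let $\Omega$ be $\R^n$ or an exterior domain. Consider a rigid motion $V(x,t)=\eta(t)+W(t)x$, where the vector $\eta$ and the skew-symmetric matrix $W$ are bounded, measurable and $T$-periodic. In a frame following this motion, the linearized Navier-Stokes system reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu-V\cdot\nabla u+Wu-\Delta u+\nabla\pr=f&&\text{in }\Omega\times\R,\\
&\Div u=0&&\text{in }\Omega\times\R,\\
&u=0&&\text{on }\partial\Omega\times\R,
\end{aligned}\right.
\end{equation}
with $T$-periodic data $f$ and unknowns $(u,\pr)$.

For $\Omega=\R^n$ and $V=\lambda e_1$, \textsc{Kyed} \cite{K} proved maximal $L^q$ regularity of \eqref{sys}. On fields with zero time average, he bounded the inverse operator by an unspecified polynomial in $\lambda$ and $T$. Exterior domains and mixed norms were then treated, without rotation, by \textsc{Galdi} and \textsc{Kyed} \cite{GK} and by \textsc{Eiter}, \textsc{Kyed} and \textsc{Shibata} \cite{EKS,ES}.

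For $n=3$ and a constant angular velocity $\omega$, maximal regularity in exterior domains has been obtained for data in the space $\mathrm A(\TT;L^q)$ of absolutely convergent Fourier series. This was done in \cite{E1} for $\lambda=0$. For $\lambda\ne0$ it was done by \textsc{Eiter} and \textsc{Kyed} \cite{EK} when $\omega T=2\pi$, and by \textsc{Eiter} \cite{E2} when $\omega T/2\pi$ is rational. For an irrational ratio, \cite{E2} gives a counterexample with $q=2$ and $\Omega=\R^3$, related to one of \textsc{Deuring} and \textsc{Varnhorn} \cite{DV}, and suggests that rationality is also necessary for general $q$ and $\Omega$. Time-dependent rigid motions have been studied in other frameworks, for instance through evolution operators \cite{HR,H} and pointwise bounds \cite{G}.

Our first goal is to find the best constants in the whole-space estimates, for all exponents and all motions. In the setting of \cite{K}, the norm of the inverse turns out to be comparable to $(1+T)(1+\lambda^2T)$. In the presence of rotation, the summability of the oscillatory part of the solution depends on how well $\omega T/2\pi$ is approximated by rationals. Our second goal is maximal regularity in exterior domains for every $V$ and all data in $L^p(L^q)$. This also settles the question from \cite{E2} for the linear problem.

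As in \cite{GK0,EK}, we pass to an inertial frame, but we do not require this change of variables to preserve periodicity. We periodize the heat kernel along the motion and expand it in the characters of a torus of time shifts and rotations. The upper bounds then reduce to counting lattice points, and wave packets built from the same points give matching lower bounds. Exterior domains are handled with a cut-off parametrix of the kind used in \cite{HR}, combined with a Fredholm argument.

\section{Statement of main results}

Put $\TT:=\R/T\Z$, with normalized measure, and $G:=\R^n\times\TT$. We write $\norm\cdot_{p,q}$ for the norm of $L^{p,q}:=L^p(\TT;L^q)$. The subscript $\sigma$ marks the usual solenoidal spaces.

In the whole space it suffices to study uniform screw motions; see Lemma~\ref{floquet}. Let $0\le m\le n/2$ and group the last $2m$ coordinates into $m$ planes. Let $J_i$ generate the rotations of the $i$-th plane, and put $Q_\theta:=\exp(\sum\theta_iJ_i)$. A screw motion is
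\begin{equation}\label{screw}
V=\lambda e_1+Wx,\qquad W=\textstyle\sum_{i=1}^m\omega_iJ_i,\qquad \lambda\in\R,\ \omega\in\R^m,
\end{equation}
where $\lambda=0$ if $2m=n$. We define
\[
D:=\partial_t-Wx\cdot\nabla+W,\qquad A:=D-\lambda\partial_1-\Delta .
\]
For solenoidal data in $\R^n$, system \eqref{sys} becomes $Au=f$. The role of the time average is taken by the projection
\[
\PP u:=\lim_{N\to\infty}\frac1N\int_0^Ne^{-\tau D}u\dd\tau,\qquad
e^{-\tau D}u(x,t):=Q_{-\tau\omega}\,u(Q_{\tau\omega}x,t-\tau),
\]
and we put $\PP_\bot:=\mathrm{Id}-\PP$. For $W=0$, these are the projections of \cite{K}.

The frequencies of $D$ are $\kappa=\kappa(k,l):=\frac{2\pi}Tk-\omega\cdot l$, with $(k,l)\in\Z\times\Z^m$. Their gap and their density near zero are
\[
d:=\inf\{|\kappa|:\kappa\ne0\},\qquad
\varrho(\eps):=\sup_{\Lambda\in[1,\infty)^m}
\frac{\#\{(k,l):0<|\kappa|\le\eps,\ |l_i|\le\Lambda_i\text{ for all }i\}}{\Lambda_1\cdots\Lambda_m}.
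\]
Note that $d>0$ if and only if all $\omega_iT/2\pi$ are rational. For $j\in\{0,1,2\}$ and $p,q,r,s\in(1,\infty)$ with $q\le s$, put
\[
\delta:=\frac1q-\frac1s,\qquad a:=1-\frac j2-\frac{n\delta}2,\qquad
\Sigma(\eps):=\frac1\eps+\frac{\lambda^2}{\eps^2}.
\]
Let $K,K_\bot,K_D\in[0,\infty]$ be the least constants such that, for all $u\in C^\infty_{0,\sigma}(G)$,
\begin{equation}\label{est}
\begin{gathered}
\norm{\nabla^ju}_{r,s}\le K\norm{Au}_{p,q},\qquad
\norm{\nabla^j\PP_\bot u}_{r,s}\le K_\bot\norm{A\PP_\bot u}_{p,q},\\
\norm{Du}_{p,q}\le K_D\norm{Au}_{p,q}.
\end{gathered}
\end{equation}
The symbol $\simeq$ denotes two-sided bounds with constants depending only on $n,j,p,q,r,s$.

\begin{thm}[Best constants]\label{main}
If $a<\max\{0,\frac1p-\frac1r\}$, then $K=K_\bot=\infty$. Otherwise
\begin{align}
K_\bot&\simeq T^a+\sup_{\substack{0<\eps\le2\pi/T\\ \varrho(\eps)>0}}
\Big(\frac{\varrho(\eps)}\eps\Big)^\delta\Sigma(\eps)^{a-\delta},\label{Kbot}\\
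K&\simeq\begin{cases}1&\text{if }a=0,\\
(T+\lambda^{-2})^a&\text{if }\lambda\ne0\text{ and }0<2a\le\delta,\\
\infty&\text{in the remaining cases.}\end{cases}\label{Kfull}
\end{align}
Moreover, $K_D\simeq1+\lambda^2/d$, where $0/0:=0$.

If $K_\bot<\infty$ for $j=0$, then for each $f\in\PP_\bot L^{p,q}_\sigma$ the equation $Au=f$ has exactly one distributional solution $u\in L^{r,s}$. It obeys every estimate in \eqref{est} that has data exponents $(p,q)$ and a finite constant. The same holds for each $f\in L^{p,q}_\sigma$ if $K<\infty$ for $j=0$.
\end{thm}

Without rotation we obtain the sharp form of \cite[Theorem 2.1]{K}.

\begin{cor}\label{norot}
Let $W=0$. If $a\ge\max\{0,\frac1p-\frac1r\}$, then
\[
K_\bot\simeq T^a(1+\lambda^2T)^{\max\{a-\delta,0\}}.
\]
The operator $A$ maps $\PP_\bot\big(W^{1,p}(\TT;L^q_\sigma)\cap L^p(\TT;W^{2,q})\big)$ homeomorphically onto $\PP_\bot L^{p,q}_\sigma$, and
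\[
\norm{A^{-1}}\simeq(1+T)(1+\lambda^2T).
\]
\end{cor}

In dimensions two and three there is at most one plane of rotation.

\begin{cor}\label{dio}
Let $m=1$ and $0<\eps\le2\pi/T$. Then $\varrho(\eps)\simeq(1+l_\eps)^{-1}$, where $l_\eps\in[0,\infty]$ is the least $|l|$ such that $0<|\kappa(k,l)|\le\eps$ for some $k$.

Suppose that $\alpha:=\omega T/2\pi$ is irrational and $a\ge\max\{0,\frac1p-\frac1r\}$. Put $\beta:=a$ if $\lambda=0$, and $\beta:=2a-\delta$ if $\lambda\ne0$. Then
\[
K_\bot<\infty\quad\Longleftrightarrow\quad\inf_{l\ge1}\ l^\delta\dist(l\alpha,\Z)^\beta>0 .
\]
\end{cor}

For example, let $n=3$, $j=0$, $r=p$ and $\lambda\ne0$, so that $\beta=2-4\delta$. For rational $\alpha$, the constant $K_\bot$ is finite whenever $0\le\delta\le\frac23$. For irrational $\alpha$ it is
\begin{itemize}
\item always finite if $\frac12\le\delta\le\frac23$;
\item finite for almost every $\alpha$, but for no Liouville number, if $\frac25<\delta<\frac12$;
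\item finite exactly for the badly approximable numbers if $\delta=\frac25$;
\item never finite if $\delta<\frac25$.
\end{itemize}

We return to a general motion $V$ and put $D_V:=\partial_t-V\cdot\nabla+W$. Define isometries $g_t(x):=O(t)x+c(t)$ by $O'=OW$, $c'=O\eta$ and $g_0=\mathrm{Id}$. The \emph{drift} of $V$ is $|\lambda|:=T^{-1}\min_x|g_T(x)-x|$, which agrees with the notation in \eqref{screw}. Put $\nu:=n$ if $\lambda=0$, and $\nu:=n+1$ otherwise. For $1<q<\nu/2$ let
\[
\frac1{s_0}:=\frac1q-\frac2\nu,\qquad\frac1{s_1}:=\frac1q-\frac1\nu,\qquad\frac1{q^*}:=\frac1q-\frac1n .
\]
Let $X^{p,q}$ be the Banach space of divergence-free fields on $\Omega\times\TT$ that vanish on $\partial\Omega$ and have finite norm
\[
\norm u_{X^{p,q}}:=\norm u_{p,s_0}+\norm{\nabla u}_{p,s_1}+\norm{\nabla^2u}_{p,q}+\norm{D_Vu}_{p,q}.
\]

\begin{thm}[Maximal regularity for arbitrary motions]\label{ext}
Let $\Omega$ be $\R^n$ or an exterior domain of class $C^3$. Let $1<p<\infty$ and $1<q<\nu/2$.

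\emph{(i)} For each $f\in L^{p,q}(\Omega)$, system \eqref{sys} has exactly one solution with $u\in X^{p,q}$, $\pr\in L^{p,q^*}$ and $\nabla\pr\in L^{p,q}$. It satisfies
\[
\norm u_{X^{p,q}}+\norm\pr_{p,q^*}+\norm{\nabla\pr}_{p,q}\le C(\Omega,V,T,p,q)\norm f_{p,q}.
\]

\emph{(ii)} Let $V$ be of the form \eqref{screw} with $\lambda\ne0$. If all $\omega_iT/2\pi$ are rational, then always $\partial_1u\in L^{p,q}$. Otherwise there is an $f\in\mathrm A(\TT;L^q(\Omega))$ for which $\partial_1u\notin L^{p,q}$.
\end{thm}

\begin{rem}
For $n=3$, the solution class of \cite[Theorem 3.2]{E2} is contained in $X^{p,q}$ and requires $\partial_1u\in\mathrm A(\TT;L^q)$. By (ii), that theorem fails for every irrational ratio, every $q\in(1,2)$ and every domain considered there. By (i), the Oseen summability of $u$ and $\nabla u$ nevertheless persists. We do not determine how the constant in (i) depends on $V$ and $T$ when $\Omega\ne\R^n$.
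\end{rem}

\section{Notation}

We write $\lesssim$ for an inequality up to a constant depending only on $n$ and the exponents. In Section~\ref{secext} the constant may also depend on $\Omega$, $V$ and $T$. Complex-valued fields are admitted, which changes the constants in \eqref{est} by at most a factor of two.

The heat kernel is $\Gamma_\tau$, the Helmholtz projection is $\PP_H$, and $\langle\cdot,\cdot\rangle$ is the pairing over space and one period. The component of $x$ in the $i$-th plane is $x^{(i)}$, with polar angle $\theta_i$. For $\Lambda\in[1,\infty)^m$ we put $[\Lambda]:=\Lambda_1\cdots\Lambda_m$. For an isometry $g(x)=Ox+c$ we put $g^*w:=O^\top w\circ g$.

\section{Reformulation in terms of rigid motions}

\subsection{Reduction to screw motions}

The map $g^*$ preserves Lebesgue norms of all spatial derivatives. It commutes with $\Delta$ and preserves solenoidal fields. The chain rule gives
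\begin{equation}\label{inertial}
D_V(g_t^*\tilde u)=g_t^*\,\partial_t\tilde u .
\end{equation}

\begin{lem}\label{floquet}
For every $V$ there are a screw motion \eqref{screw} with the same drift and a $T$-periodic Lipschitz family of isometries $y_t$ such that $(D_V-\Delta)\,y_t^*=y_t^*A$.
\end{lem}

\begin{proof}
Periodicity of $V$ gives $g_{t+T}=g_Tg_t$. By the normal form of orientation-preserving isometries, $g_T=\iota\,\mathfrak s_T\,\iota^{-1}$ for an isometry $\iota$ and a group $\mathfrak s_t(x)=Q_{t\omega}x+\lambda te_1$ as in \eqref{screw}. Hence $y_t:=\mathfrak s_{-t}\,\iota^{-1}g_t$ is $T$-periodic. Now use $g_t^*=y_t^*\mathfrak s_t^*\iota^*$ and apply \eqref{inertial} to both motions.
\end{proof}

\subsection{The inertial frame}

For a screw motion, the substitution $u=\mathfrak s_t^*\tilde u$ turns $A$ into $\partial_t-\Delta$. The field $\tilde u$ need not be periodic, but its spatial norms are. We shall use the contraction semigroup
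\[
U(\tau):=e^{-\tau D}e^{\tau(\Delta+\lambda\partial_1)},
\]
which satisfies $\partial_\tau U(\tau)u=-U(\tau)Au$ for $u\in C_0^\infty(G)$.

\begin{lem}\label{basic}
Let $p,q,s,\tilde s\in(1,\infty)$.

\emph{(i)} If $u,Au\in L^{p,q}$, then $\norm{\nabla^2u}_{p,q}\lesssim\norm{Au}_{p,q}$.

\emph{(ii)} If $u\in L^{1,s}+L^{1,\tilde s}$ and $Au=0$, then $u=0$.

\emph{(iii)} The space $AC^\infty_{0,\sigma}(G)$ is dense in $L^{p,q}_\sigma$.
\end{lem}

\begin{proof}
(i) We average over many periods, as in \cite{GK}. For $w\in L^p(\R;L^q)$ with compact support in time, maximal regularity of the heat equation \cite{HP} bounds $\nabla^2w$ by $(\partial_t-\Delta)w$ in $L^p(\R;L^q)$. Take $w=\zeta(t/N)\tilde u$ with $0\ne\zeta\in C_0^\infty(\R)$, divide by $N^{1/p}$, and let $N\to\infty$. The term containing $\zeta'$ disappears, and (i) follows.

(ii) The field $\tilde u$ is caloric. For $N^2\ge T$, the interior estimate gives
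\[
|\tilde u(x,t)|\le CN^{-n-2}\int_{t-N^2}^t\int_{B_N(x)}|\tilde u|\le C(u)\big(N^{-n/s}+N^{-n/\tilde s}\big)\to0 .
\]

(iii) Let $v\in L^{p',q'}_\sigma$ annihilate this space. Test with $A(\nabla\Div-\Delta)\phi$ for $\phi\in C_0^\infty(G)^n$. Since $A$ commutes with $\nabla\Div-\Delta$, we get $A^*\Delta v=0$. After time reversal, $A^*$ has the same form as $A$. Applying (ii) to radial mollifications of $\Delta v$ gives $\Delta v=0$, and thus $v=0$.
\end{proof}

\subsection{Averaging}

The torus $\TT\times(\R/2\pi\Z)^m$ acts on fields by time shifts and by $Q_\theta^*$. This action commutes with $A$, and $e^{-\tau D}$ is the action of a one-parameter subgroup. Hence $\PP$ is the average over the closure of that subgroup. In particular, $\PP$ is a contraction on each $L^{p,q}$, preserves $C^\infty_{0,\sigma}(G)$, commutes with $A$, and satisfies $D\PP=0$.

We say that $u$ has \emph{type} $(k,l)$ if $u(\cdot,t+\tau)=e^{2\pi\ii k\tau/T}u(\cdot,t)$ and $Q_\theta^*u=e^{\ii l\cdot\theta}u$. In this case $Du=\ii\kappa u$, and $\PP u=0$ if $\kappa\ne0$.

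\section{Proof of main theorems}

Parabolic scaling replaces $(T,\lambda,\omega,\eps)$ with $(1,\lambda\sqrt T,\omega T,\eps T)$. It divides both sides of \eqref{Kbot} and \eqref{Kfull} by $T^a$ and leaves $K_D$ and $\lambda^2/d$ unchanged. In Sections~\ref{secup} and~\ref{seclow} we therefore assume $T=1$.

Put $\gamma:=1-j/2$ and $b:=a-\delta=\gamma-(n+2)\delta/2$. Let $\Theta_\bot$ be the right-hand side of \eqref{Kbot}, and put
\[
\Theta:=1+\sup_{0<\eps\le2\pi}\eps^{-\delta}\Sigma(\eps)^b
=1+\sup_{0<\eps\le2\pi}\eps^{\delta-2a}(\eps+\lambda^2)^{a-\delta}.
\]
For $a\ge0$, the number $\Theta$ is comparable to the right-hand side of \eqref{Kfull}. Indeed, if $2a\le\delta$, the last function is at most $(\eps+\lambda^2)^{-a}$, and it is comparable to this bound at $\eps=\lambda^2$. If $2a>\delta$, or if $\lambda=0<a$, it is unbounded as $\eps\to0$.

We also note the elementary bound
\begin{equation}\label{count}
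\#\{(k,l):|\kappa|\le\eps,\ |l_i|\le\Lambda_i\}\le3^m(1+\eps/\pi)[\Lambda].
\end{equation}

\subsection{Upper bounds}\label{secup}

\begin{lem}\label{upper}
If $a\ge\max\{0,\frac1p-\frac1r\}$, then $K_\bot\lesssim\Theta_\bot$ and $K\lesssim\Theta$. Moreover, $K_D\lesssim1+\lambda^2/d$.
\end{lem}

\begin{proof}
If $a=0$, then $r\le p$, and the first two bounds follow from Lemma~\ref{basic}(i) and Sobolev's inequality. So let $a>0$, which forces $\gamma>0$. We first treat $K_\bot$ and may assume $\Theta_\bot<\infty$. Let $u\in\PP_\bot C^\infty_{0,\sigma}(G)$ and $f:=Au$.

\emph{Step 1: Dyadic decomposition.} Choose a smooth $\psi_0$ with $\psi_0=1$ on $[0,1]$ and $\psi_0=0$ on $[2,\infty)$. Put $\psi(\tau):=\psi_0(\tau)-\psi_0(2\tau)$ and
\[
U_1:=\int_0^\infty\psi_0(\tau)U(\tau)\dd\tau,\qquad
U_S:=\int_0^\infty\psi(\tau/S)U(\tau)\dd\tau\quad(S=2,4,8,\dots).
\]
Since $\nabla^jU(\tau)u\to0$ uniformly as $\tau\to\infty$, we have $\nabla^ju=\sum_{S\ge1}\nabla^jU_Sf$ pointwise. The heat kernel estimates give
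\[
\norm{\nabla^jU_1f(t)}_s\lesssim\int_0^2\tau^{a-1}\norm{f(t-\tau)}_q\dd\tau .
\]
By Young's inequality, or by the Hardy-Littlewood-Sobolev inequality when $a=\frac1p-\frac1r$, we obtain $\norm{\nabla^jU_1f}_{r,s}\lesssim\norm f_{p,q}$. It therefore suffices to prove
\begin{equation}\label{goal}
\Big\lVert\sum_{S\ge2}\nabla^jU_Sf\Big\rVert_{\infty,s}\lesssim\Theta_\bot\norm f_{1,q}.
\end{equation}
Put $\eps_S:=S^{-1}+|\lambda|S^{-1/2}$. A direct computation gives $\frac34S\le\Sigma(\eps_S)\le S$.

\emph{Step 2: The case $\delta=0$.} Here $\Theta_\bot<\infty$ implies $d>0$ and $\Theta_\bot=1+\Sigma(d)^\gamma$. All frequencies lie in $d\Z$, so $e^{\tau D}$ has period $T_*:=2\pi/d$. The operator $T_*^{-1}\int_0^{T_*}\tau e^{\tau D}\dd\tau$ inverts $D$ on the range of $\PP_\bot$. Thus $f=D^3g$ with $\norm g_{1,q}\lesssim d^{-3}\norm f_{1,q}$. Three integrations by parts give
\[
U_Sf=\int_0^\infty\partial_\tau^3\big[\psi(\tau/S)e^{\tau(\Delta+\lambda\partial_1)}\big]e^{-\tau D}g\dd\tau .
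\]
Each $\tau$-derivative costs a factor $\eps_S$ in the operator norm on $L^q$. Together with the trivial bound, this yields
\[
\norm{\nabla^jU_Sf}_{\infty,q}\lesssim S^\gamma\min\{1,(\eps_S/d)^3\}\norm f_{1,q}.
\]
For $S\ge\Sigma(d)$ we have $\eps_S/d\le2(\Sigma(d)/S)^{1/2}$. Since $0<\gamma\le1$, summation gives \eqref{goal}.

\emph{Step 3: The kernel.} Now let $0<\delta<1$. Fix $S\ge2$ and a spatial derivative $\partial^\alpha$ of order $j$. For $x,y\in\R^n$ define
\begin{gather*}
H(\tau,\theta):=\psi(\tau/S)\,Q_{-\theta}\,(\partial^\alpha\Gamma_\tau)(Z),\qquad Z:=x+\lambda\tau e_1-Q_{-\theta}y,\\
\widehat H(\kappa,l):=(2\pi)^{-m}\int_\R\int_{[0,2\pi]^m}H(\tau,\theta)e^{-\ii\kappa\tau-\ii l\cdot\theta}\dd\theta\dd\tau .
\end{gather*}
For $\tau'\in\R$ we have
\[
\partial^\alpha U_Se^{-\tau'D}f(x,t)=\int_0^1\int_{\R^n}\KK^{\tau'}(x,y,\tau)f(y,t-\tau)\dd y\dd\tau,
\]
where, by computing Fourier coefficients in $\tau$,
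\[
\KK^{\tau'}=\sum_{i\in\Z}H\big(\tau+i-\tau',(\tau+i)\omega\big)
=\sum_{k,l}\widehat H(\kappa(k,l),l)\,e^{-\ii\kappa\tau'}e^{2\pi\ii k\tau}.
\]
The second series converges absolutely, uniformly in $x,y$, by \eqref{count} and \eqref{Hhat} below. The first series has $O(S)$ nonzero terms. Its $L^1$ norms in $x$ and in $y$ are therefore $\lesssim S^\gamma$, uniformly in the other variables.

Averaging over $\tau'\in[0,N]$ and letting $N\to\infty$ isolates the terms with $\kappa=0$. They form the kernel of $\partial^\alpha U_S\PP$, which obeys the same $L^1$ bounds by Fatou's lemma. Consequently $\partial^\alpha U_S\PP_\bot$ has the kernel
\begin{equation}\label{schur}
\KK_S:=\sum_{\kappa(k,l)\ne0}\widehat H(\kappa,l)e^{2\pi\ii k\tau},\qquad
\sup_{x,\tau}\int|\KK_S|\dd y+\sup_{y,\tau}\int|\KK_S|\dd x\lesssim S^\gamma .
\end{equation}

\emph{Step 4: A pointwise bound.} Put $\Lambda_i:=1+|y^{(i)}|/\sqrt S$. The function $H$ is supported in $S/2\le\tau\le2S$. For derivatives of any fixed order,
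\[
|\partial_\tau^{\beta_0}\partial_\theta^\beta H|\lesssim\eps_S^{\beta_0}\Lambda^\beta S^{-(n+j)/2}e^{-|Z|^2/(10S)} .
\]
The integral of the Gaussian over $\tau$ and $\theta$ factorizes. The $\tau$-integral is $\lesssim\min\{S,\sqrt S/|\lambda|\}\lesssim1/\eps_S$. The $\theta_i$-integral is $\lesssim1/\Lambda_i$, because $|Z^{(i)}|\ge|y^{(i)}||\sin(\theta_i-\bar\theta_i)|$ for some fixed angle $\bar\theta_i$. Integration by parts gives, for each fixed $N$,
\begin{equation}\label{Hhat}
|\widehat H(\kappa,l)|\lesssim\frac{S^{-(n+j)/2}}{\eps_S[\Lambda]}
\max\Big\{1,\frac{|\kappa|}{\eps_S},\frac{|l_1|}{\Lambda_1},\dots,\frac{|l_m|}{\Lambda_m}\Big\}^{-N}.
\end{equation}
At most $\varrho(L\eps_S)L^m[\Lambda]$ pairs with $\kappa\ne0$ have this maximum bounded by $L$. Hence
\[
|\KK_S|\lesssim S^{-(n+j)/2}\sum_{L=1,2,4,\dots}L^{m+1-N}\,\frac{\varrho(L\eps_S)}{L\eps_S}.
\]
We claim that
\[
\Big(\frac{\varrho(L\eps_S)}{L\eps_S}\Big)^\delta S^b\lesssim L^{2|b|}\Theta_\bot .
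\]
If $L\eps_S\le2\pi$, this follows from $L^{-2}S\lesssim\Sigma(L\eps_S)\le S$. If $L\eps_S>2\pi$, the first factor is bounded by \eqref{count}, which settles the case $b\le0$. For $b>0$ we then use $S\lesssim L^2\Sigma(2\pi)$ and $\Sigma(2\pi)^b\lesssim\Theta_\bot$; the latter holds because $\varrho(2\pi)\ge2$. This proves the claim. Choosing $N$ large, we arrive at
\begin{equation}\label{sup}
|\KK_S|\lesssim\Theta_\bot^{1/\delta}S^{-(n+j)/2-b/\delta}=\Theta_\bot^{1/\delta}S^{-\gamma(1-\delta)/\delta}.
\end{equation}

\emph{Step 5: Summation.} Put $\KK:=\sum_{S\ge2}|\KK_S|$ and let $\vartheta>0$. By \eqref{sup}, there is $S_0$ with $S_0^\gamma\simeq(\Theta_\bot^{1/\delta}/\vartheta)^{\delta/(1-\delta)}$ and $\sum_{S>S_0}|\KK_S|\le\vartheta/2$. By \eqref{schur} and Chebyshev's inequality, the set $\{\KK>\vartheta\}$ has measure
\[
\lesssim S_0^\gamma/\vartheta\simeq(\Theta_\bot/\vartheta)^{1/(1-\delta)}
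\]
in $x$ for fixed $(y,\tau)$, and likewise in $y$ for fixed $(x,\tau)$. A kernel that is uniformly bounded in weak $L^{1/(1-\delta)}$ in each variable maps $L^q$ into $L^s$, with a proportional norm \cite[Theorem 6.36]{F}. Applying this for each $\tau$ gives \eqref{goal}.

\emph{Step 6: The constants $K$ and $K_D$.} For $K$, we have $\Theta=\infty$ if $\delta=0<a$. If $\delta>0$, repeat Steps 1 and 3--5 with the full kernel $\KK^0$. By \eqref{count}, $\varrho(\eps)$ is then replaced with $3^m(1+\eps/\pi)$, and so $\Theta_\bot$ is replaced with $\Theta$.

Finally, $Du=A\PP_\bot u+(\Delta+\lambda\partial_1)\PP_\bot u$. If $\lambda=0$, Lemma~\ref{basic}(i) gives $K_D\lesssim1$. If $d>0$, the bound for $j=1$, $\delta=0$ gives $K_D\lesssim1+|\lambda|\Sigma(d)^{1/2}\lesssim1+\lambda^2/d$.
\end{proof}

\subsection{Lower bounds}\label{seclow}

Let $J:=J_1$ if $m\ge1$. If $m=0$, let $J$ generate the rotations of the $(x_1,x_2)$-plane. For a scalar function $\phi$, the field $J\nabla\phi$ is solenoidal, and
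\[
AJ\nabla\phi=J\nabla A_0\phi,\qquad A_0:=D_0-\lambda\partial_1-\Delta,\qquad D_0:=\partial_t-\omega\cdot\partial_\theta .
\]

\begin{lem}\label{packet}
Let $0<\eps\le2\pi$, $\Lambda\in[1,\infty)^m$ and $M\ge1$. Let $P(t,\theta)=\sum c_{k,l}e^{\ii(2\pi kt+l\cdot\theta)}$ be a trigonometric polynomial such that, for all $t$ and $\beta_0+|\beta|\le3$,
\begin{equation}\label{P}
\norm{D_0^{\beta_0}\partial_\theta^\beta P(t,\cdot)}_q\lesssim\eps^{\beta_0}\Lambda^\beta M^{1-1/q},\qquad
\norm{P(t,\cdot)}_s\gtrsim M^{1-1/s}.
\end{equation}
Then there is a nonzero $u\in C^\infty_{0,\sigma}(G)$, which is a sum of fields of the types occurring in $P$, with
\[
\norm{\nabla^ju}_{r,s}\gtrsim\Big(\frac M{\eps[\Lambda]}\Big)^\delta\Sigma(\eps)^b\norm{Au}_{p,q}.
\]
\end{lem}

\begin{proof}
Put $(h,\mu):=(\eps^{-1/2},0)$ if $\lambda^2\le\eps$, and $(h,\mu):=(|\lambda|/\eps,1/\lambda)$ otherwise. Let $\ell:=\eps h^3$. In both cases
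\begin{equation}\label{scales}
h^2\simeq\Sigma(\eps),\quad\ell\ge h,\quad|\mu|\eps\le h^{-1},\quad|\lambda|/\ell\le h^{-2},\quad|1-\lambda\mu|\eps\le h^{-2}.
\end{equation}
Fix $0\ne\chi\in C_0^\infty(-1,1)$. Let $\Phi(x)$ be the product of the factors $\chi(|x^{(i)}|/h-2\Lambda_i)$ for $1\le i\le m$, the factors $\chi(x_i/h)$ for $2\le i\le n-2m$, and, if $2m<n$, the factor $\chi(x_1/\ell)$. Its support has measure comparable to $\mathcal V:=\eps h^{n+2}[\Lambda]$. Define
\[
\phi(x,t):=\Phi(x)\,P(t+\mu x_1,\theta-\mu x_1\omega),\qquad u:=J\nabla\phi .
\]
The derivative $\partial_1$ acts on the second factor as $\mu D_0$. Hence
\[
A_0\phi=(1-\lambda\mu)\Phi\,D_0P-\lambda(\partial_1\Phi)P-\Delta\phi .
\]
On the support of $\Phi$ we have $|x^{(i)}|\simeq h\Lambda_i$. By \eqref{P} and \eqref{scales}, each spatial derivative therefore costs a factor $h^{-1}$. Integrating first in $\theta$, we find for all $t$
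\[
\norm{Au(t)}_q\lesssim h^{-3}\mathcal V^{1/q}M^{1-1/q},\qquad
\norm{\phi(t)}_s\gtrsim\mathcal V^{1/s}M^{1-1/s}.
\]
The support has width at most $2h$ in the variable $|x^{(1)}|$, or in $x_2$ if $m=0$. Poincar\'e's inequality in this variable gives $\norm{\nabla^ju(t)}_s\gtrsim h^{-1-j}\norm{\phi(t)}_s$. The quotient of the two norms is thus
\[
\gtrsim h^{2-j}(M/\mathcal V)^\delta=h^{2b}\big(M/(\eps[\Lambda])\big)^\delta.\qedhere
\]
\end{proof}

\begin{lem}\label{lower}
We have $K_\bot\gtrsim\Theta_\bot$, $K\gtrsim\Theta$ and $K_D\gtrsim1+\lambda^2/d$. If $a<\max\{0,\frac1p-\frac1r\}$, then $K=K_\bot=\infty$.
\end{lem}

\begin{proof}
\emph{Step 1: Short times.} Fix a nonzero $\chi\in C_0^\infty(0,\frac12)$ and let $0<h^2\le\tau_0\le1$. Put
\[
\phi(x,t):=\chi(t/\tau_0)\,\chi(|x+\lambda te_1|/h)\quad\text{for }0\le t\le\tfrac12,
\]
and extend by $\phi(x,t+\frac12)=-\phi(x,t)$. The field $u:=J\nabla\phi$ is invariant under all $Q_\theta^*$ and has zero time average, so $\PP u=0$. Moreover,
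\[
\norm{\nabla^ju}_{r,s}\simeq\tau_0^{1/r}h^{n/s-1-j},\qquad\norm{Au}_{p,q}\lesssim\tau_0^{1/p}h^{n/q-3}.
\]
Thus $K\ge K_\bot\gtrsim h^{2a}\tau_0^{1/r-1/p}$. The choice $h=\tau_0=1$ gives $K_\bot\gtrsim1$. Letting $h\to0$ with $\tau_0=1$ or $\tau_0=h^2$ proves the last assertion.

\emph{Step 2: Single modes.} Apply Lemma~\ref{packet} with $M=1$. The choice $P=1$, $\Lambda_i=1$ gives $K\gtrsim\Theta$. The choice $P=e^{2\pi\ii t}$, $\Lambda_i=1$, together with \eqref{count}, covers the range $\pi/4<\eps\le2\pi$ in \eqref{Kbot}.

For $0<|\kappa(k,l)|\le2\pi$, take $P=e^{\ii(2\pi kt+l\cdot\theta)}$, $\eps=|\kappa|$, $\Lambda_i=1+|l_i|$, $j=0$ and $(r,s)=(p,q)$. This yields a nonzero field of type $(k,l)$ with
\begin{equation}\label{single}
\norm{Du}_{p,q}=|\kappa|\norm u_{p,q}\gtrsim(1+\lambda^2/|\kappa|)\norm{Au}_{p,q}.
\end{equation}
The bound for $K_D$ follows.

\emph{Step 3: Many modes.} Let $\eps\le\pi/4$. Suppose that the box $B:=\{|\kappa|\le\eps,\ |l_i|\le\Lambda_i\}$ contains a pair $(k_0,l_0)$ with $\kappa\ne0$. Let $M$ be the number of all pairs in $B$.

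The box $4B$ splits into $8^{m+1}$ boxes, in each of which all differences lie in $B$. So $4B$ contains at most $8^{m+1}M$ pairs. On the other hand, $2B$ contains at least $M/2$ pairs with $\kappa\ne0$. Indeed, it contains those of $B$, and also the translates by $(k_0,l_0)$ of the pairs in $B$ with $\kappa=0$.

For $F\in C_0^\infty((-4,4)^{m+1})$ put
\[
P_F:=\sum_{\kappa\ne0}F\Big(\frac\kappa\eps,\frac{l_1}{\Lambda_1},\dots,\frac{l_m}{\Lambda_m}\Big)e^{\ii(2\pi kt+l\cdot\theta)} .
\]
Then $|P_F|\le C_FM$. Let $\check F(\xi):=\int F(y)e^{\ii y\cdot\xi}\dd y$. By Poisson's formula, the corresponding sum over \emph{all} pairs equals
\[
\frac{\eps[\Lambda]}{2\pi}\sum_{(k',l')\in\Z^{1+m}}\check F\Big(\eps(t+k'),\big(\Lambda_i(\theta_i+2\pi l_i'+\omega_i(t+k'))\big)_{i\le m}\Big).
\]
Its $L^1$ norm in $\theta$ is at most
\[
\eps\sum_{k'}\int_{\R^m}|\check F(\eps(t+k'),\xi')|\dd\xi'\le C_F,
\]
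uniformly in $t$, $\Lambda$ and $\eps\le1$. The terms with $\kappa=0$ make up the same full sum with a sufficiently small $\eps$, since only finitely many $l$ occur. So they obey the same bound, and $\norm{P_F(t,\cdot)}_1\le2C_F$. Interpolation gives $\norm{P_F(t,\cdot)}_{\tilde q}\lesssim C_FM^{1-1/\tilde q}$ for all $\tilde q\in[1,\infty]$.

Fix $F$ with $F=1$ on $[-2,2]^{m+1}$ and put $P:=P_F$. Differentiating $P$ multiplies $F$ by a monomial and produces the factor $\eps^{\beta_0}\Lambda^\beta$. This proves the first part of \eqref{P}. Since $4\eps\le\pi$, each $l$ occurs with at most one $k$, and so $\norm{P(t,\cdot)}_2^2\gtrsim M$. The inequality $\norm P_2^2\le\norm P_s\norm P_{s'}$ now gives the second part of \eqref{P}.

The field from Lemma~\ref{packet} satisfies $\PP u=0$. Taking the supremum over $\Lambda$ and $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
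The formulas follow from Lemmas~\ref{upper} and~\ref{lower}. Given $f$, Lemma~\ref{basic}(iii) provides $u_i\in C^\infty_{0,\sigma}(G)$ with $Au_i\to f$ in $L^{p,q}$. If $\PP f=0$, we may replace $u_i$ with $\PP_\bot u_i$. By \eqref{est}, the sequence converges in $L^{r,s}$ to a solution, and every estimate with a finite constant passes to the limit. Uniqueness follows from Lemma~\ref{basic}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{norot}]
Take $m=0$. Then $D=\partial_t$ and $d=2\pi/T$. Moreover, $\varrho(\eps)=0$ for $\eps<d$, and $\varrho(d)=2$. This gives the formula for $K_\bot$. For $(r,s)=(p,q)$, the best constants for $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are comparable to
\[
T(1+\lambda^2T),\qquad\sqrt{T(1+\lambda^2T)},\qquad1,\qquad1+\lambda^2T .
\]
Their sum is comparable to $(1+T)(1+\lambda^2T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dio}]
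The cases $l_\eps\in\{0,\infty\}$ are clear from \eqref{count} and the definition. Otherwise, $\Lambda=l_\eps$ gives $\varrho(\eps)\ge1/l_\eps$.

Consider two distinct pairs with $0<\kappa\le\eps$. Their $l$-components differ by some $l'$, and we claim that $|l'|\ge l_\eps$. If their frequencies differ, this follows by considering their difference. If their frequencies agree, then $l'\ne0$, and subtracting multiples of the difference produces a pair with the same frequency and $|l|<|l'|$. This proves the claim. The count in the definition of $\varrho$ is therefore zero for $\Lambda<l_\eps$, and at most $6\Lambda/l_\eps$ otherwise.

For fixed $\lambda$ and $T$, the function $\eps^{-\delta}\Sigma(\eps)^{a-\delta}$ is comparable to $\eps^{-\beta}$ on $(0,2\pi/T]$. If $\beta\le0$, both conditions hold. If $\beta>0$, the supremum in \eqref{Kbot} is finite exactly when $(1+|l|)^{-\delta}|k-l\alpha|^{-\beta}$ is bounded over all $(k,l)\ne0$.
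\end{proof}

\subsection{Exterior domains}\label{secext}

For $\Omega=\R^n$, Theorem~\ref{ext}(i) follows from Lemma~\ref{floquet}, Theorem~\ref{main} and the Helmholtz decomposition. Indeed, the exponents $s_0$ and $s_1$ correspond to $a=0$ if $\lambda=0$, and to $2a=\delta$ otherwise. We also obtain $\nabla u\in L^{p,q^*}$.

Now let $\Omega$ be an exterior domain. The Helmholtz decomposition holds in $L^q(\Omega)$ for $1<q<\infty$, and $L^q_\sigma(\Omega)^*=L^{q'}_\sigma(\Omega)$; see \cite{SS}. Put
\[
A_\Omega:=\PP_H(D_V-\Delta),\qquad
Y^{p,q}:=\{u\in L^p(\TT;W^{2,q}\cap W_0^{1,q}\cap L^q_\sigma):D_Vu\in L^{p,q}\}.
\]
Choose $R$ with $\R^n\setminus\Omega\subset B_R$ and put $\Omega_0:=\Omega\cap B_{R+5}$. We use two known results.

First, on a spherical shell there is a Bogovski\u\i\ operator $\BB$ with $\Div\BB g=g$ whenever $\int g=0$. It is bounded from $W_0^{k,q}$ to $W_0^{k+1,q}$ for $k=0,1$, and from $(W^{1,q'})^*$ to $L^q$; see \cite{GHH}. Take $\chi\in C_0^\infty(B_{R+2})$ with $\chi=1$ near $\overline{B_{R+1}}$, and put
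\[
\CC w:=\chi w-\BB(\nabla\chi\cdot w),
\]
with $\BB$ acting on $\{R+1<|x|<R+2\}$. If $w$ is divergence-free and has zero total flux through $\partial\Omega$, then $\CC w$ is divergence-free. Define $\CC'$ in the same way with the radii $R+3$ and $R+4$.

Second, the Stokes operator on the bounded domain $\Omega_0$ has maximal $L^p$ regularity and generates an exponentially stable semigroup \cite{GS}. Hence it has periodic maximal regularity \cite{AB}.

\begin{lem}\label{param}
Let $p,q\in(1,\infty)$.

\emph{(i)} For large $z$, the operator $z+A_\Omega:Y^{p,q}\to L^{p,q}_\sigma$ has a right inverse $\mathcal G_z$. For any finitely many pairs $(p,q)$, these right inverses agree on intersections once $z$ is large enough.

\emph{(ii)} If $q<\nu/2$, then $A_\Omega:X^{p,q}\to L^{p,q}_\sigma$ has closed range.
\end{lem}

\begin{proof}
Let $z\ge1$, or let $z=0$ in case (ii). Extend $f\in L^{p,q}_\sigma(\Omega)$ by zero, and solve $(z+D_V-\Delta)u_0=f$ in $\R^n\times\TT$. For $z=0$ we use the whole-space result. For $z\ge1$ we take $u_0=\int_0^\infty e^{-z\tau}U(\tau)f\dd\tau$ in the coordinates of Lemma~\ref{floquet}, and apply Lemma~\ref{basic}(i).

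Let $(u_1,\pi)$ be the periodic solution to
\[
(z+\partial_t-\Delta)u_1+\nabla\pi=\CC'f,\quad\Div u_1=0\ \text{ in }\Omega_0,\qquad u_1|_{\partial\Omega_0}=0,\quad\int_{\Omega_0}\pi\dd x=0 .
\]
Uniformly in $z$, we have for $i=0,1$
\begin{equation}\label{ui}
z\norm{u_i}_{L^{p,q}(\Omega_0)}+\norm{\partial_tu_i}_{L^{p,q}(\Omega_0)}+\norm{u_i}_{L^p(\TT;W^{2,q}(\Omega_0))}\lesssim\norm f_{p,q}.
\end{equation}

Put $w:=u_1-u_0$ and $\mathcal R_zf:=u_0+\CC w$. This field belongs to $Y^{p,q}$ if $z\ge1$, and to $X^{p,q}$ if $z=0$. Write $\mathcal B:=-V\cdot\nabla+W$. In $\Omega\cap B_{R+3}$ we have $(z+\partial_t)w=\Delta w-\nabla\pi+\mathcal Bu_0$. Therefore
\[
(z+D_V-\Delta)\mathcal R_zf+\nabla(\chi\pi)=f+\mathfrak e,
\]
where
\begin{align*}
\mathfrak e={}&\mathcal B\CC w+\chi\mathcal Bu_0-2\nabla\chi\cdot\nabla w-w\Delta\chi+\pi\nabla\chi\\
&+\Delta\BB(\nabla\chi\cdot w)-\BB\big(\nabla\chi\cdot(\Delta w-\nabla\pi+\mathcal Bu_0)\big).
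\end{align*}
The bounds for $\BB$, with the one of negative order used for the last term, give
\[
\norm{\mathfrak e(t)}_q\lesssim\norm{u_0(t)}_{W^{1,q}(\Omega_0)}+\norm{u_1(t)}_{W^{1,q}(\Omega_0)}+\norm{\pi(t)}_{L^q(\Omega_0)}.
\]

To estimate $\pi$, let $g\in L^{q'}(\Omega_0)$ have mean zero. Solve the Neumann problem $\Delta\phi=g$, $\partial_{\mathbf n}\phi=0$, with $\norm\phi_{W^{2,q'}}\lesssim\norm g_{q'}$. Solenoidal fields annihilate $\nabla\phi$, so
\[
\int_{\Omega_0}\pi g=-\int_{\Omega_0}\Delta u_1\cdot\nabla\phi
=\int_{\Omega_0}\nabla u_1:\nabla^2\phi-\int_{\partial\Omega_0}\partial_{\mathbf n}u_1\cdot\nabla\phi .
\]
Thus $\norm\pi_q\lesssim\norm{\nabla u_1}_q+\norm{\nabla u_1}_{L^q(\partial\Omega_0)}$.

Put $\mathcal E_zf:=\PP_H\mathfrak e$, so that $(z+A_\Omega)\mathcal R_z=\mathrm{Id}+\mathcal E_z$. Trace and interpolation inequalities, together with \eqref{ui}, yield for every $\vartheta>0$
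\[
\norm{\mathcal E_zf}_{p,q}\le\vartheta\norm f_{p,q}+C_\vartheta\big(\norm{u_0}_{L^{p,q}(\Omega_0)}+\norm{u_1}_{L^{p,q}(\Omega_0)}\big).
\]
By \eqref{ui}, $\norm{\mathcal E_z}\to0$ as $z\to\infty$. So $\mathcal G_z:=\mathcal R_z\sum_{i\ge0}(-\mathcal E_z)^i$ proves (i).

For $z=0$, the maps $f\mapsto u_i\in L^{p,q}(\Omega_0)$ are compact by the Aubin-Lions lemma. Hence $\mathcal E_0$ is compact. The range of $A_\Omega$ thus contains a closed subspace of finite codimension, which proves (ii).
\end{proof}

Time reversal turns $-D_V$ into the operator associated with $-V(x,-t)$, a motion with the same drift. Our results therefore also apply to $-D_V-\Delta$. We have Green's formula
\begin{equation}\label{green}
\langle(D_V-\Delta)u,w\rangle=\langle u,(-D_V-\Delta)w\rangle
\end{equation}
for $(u,w)\in Y^{p,s}\times Y^{p',s'}$, and also for $(u,w)\in X^{p,q}\times Y^{p',s_0'}$. In the latter case $w\in L^{p',q'}_\sigma$ by Sobolev embedding. To prove \eqref{green}, multiply $w$ by a radial cut-off $\zeta(|x|/N)$ and integrate by parts. Since $Wx\cdot\nabla$ annihilates radial functions, the commutator terms are bounded by $CN^{-1}|u|(|w|+|\nabla w|)$ and vanish in the limit.

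\begin{lem}\label{unique}
Let $\nu>2$, $p,s\in(1,\infty)$ and $v\in L^{p,s}_\sigma(\Omega)$. If $\langle v,(-D_V-\Delta)w\rangle=0$ for all $w\in Y^{p',s'}$, then $v=0$.
\end{lem}

\begin{proof}
\emph{Step 1: Regularity.} Fix $z$ so large that Lemma~\ref{param}(i) applies to all the exponents below and to both directions of time. Put $v_1:=z\mathcal G_zv\in Y^{p,s}$. For $w\in Y^{p',s'}$, formula \eqref{green} gives
\[
\langle v_1,(z-D_V-\Delta)w\rangle=z\langle v,w\rangle=\langle v,(z-D_V-\Delta)w\rangle .
\]
Since $\PP_H(z-D_V-\Delta)$ is onto, we get $v=z\mathcal G_zv\in Y^{p,s}$ and $A_\Omega v=0$.

Applying \eqref{inertial} to the extension of $v$ by zero shows that $v\in L^{\infty,s}$. Hence $v=z\mathcal G_zv\in Y^{2,s}$. Alternating Sobolev embedding with this identity finitely many times, we reach $v\in Y^{2,\bar s}$ with $\bar s:=\max\{s,2\}$. Let $\pi$ be the associated pressure, so that $\nabla\pi=\Delta v-D_Vv\in L^{2,\bar s}$, normalized to have mean zero on $\Omega_0$.

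\emph{Step 2: Decay.} Extend $\bar v:=v-\CC v$ and $\bar\pi:=(1-\chi)\pi$ by zero to $\R^n$. The field
\[
g:=(D_V-\Delta)\bar v+\nabla\bar\pi\in L^{2,\bar s}
\]
has bounded support. So $g\in L^{2,q}$ for all $1<q\le2$. Since $\bar v$ is solenoidal, $(D_V-\Delta)\bar v=\PP_Hg$ and $\nabla\bar\pi=g-\PP_Hg$.

Suppose also $q<\nu/2$. By Lemmas~\ref{floquet} and~\ref{basic}(ii), $\bar v$ is the whole-space solution with data $\PP_Hg\in L^{2,q}_\sigma$. After adding a function of time to $\pi$, we thus have $v\in L^{2,s_0}$ and $\nabla v,\pi\in L^{2,q^*}$ outside $B_{R+2}$. We choose $q$ as follows.
\begin{itemize}
\item If $\lambda=0$, take $\frac1q=\frac12+\frac1n$. Then $\frac1{s_0}+\frac1{q^*}=1-\frac1n$.
\item If $\lambda\ne0$, take $\frac1q=\frac{n-1}{2n}+\frac2{n+1}$. Then $\frac2{s_0}=1-\frac1n$ and $\frac1{s_0}+\frac1{q^*}=1-\frac2{n(n+1)}$.
\end{itemize}
In both cases $1<q<\min\{2,\nu/2\}$.

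\emph{Step 3: Energy.} Let $\zeta\ge0$ be a smooth cut-off equal to $1$ near $0$, and put $\zeta_N(x,t):=\zeta(|y_t(x)|/N)$ with $y_t$ from Lemma~\ref{floquet}. Then $|(\partial_t-V\cdot\nabla)\zeta_N|\le|\lambda||\nabla\zeta_N|$. Testing the equation for $v$ with $\zeta_Nv$ gives
\[
\int_\TT\int_\Omega\zeta_N|\nabla v|^2\le\int_\TT\int_\Omega|\nabla\zeta_N|\,|v|\,\big(|\lambda||v|+|\nabla v|+|\pi|\big).
\]
The function $\nabla\zeta_N$ is supported where $|x|\simeq N$. It is bounded in $L^{\infty,\tilde q}$, uniformly in $N\ge1$, for every $\tilde q\ge n$. By Step 2 and H\"older's inequality, the right-hand side tends to zero. Hence $\nabla v=0$, and so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
(i) Let $\Omega$ be an exterior domain. The operator $A_\Omega:X^{p,q}\to L^{p,q}_\sigma$ is bounded. It is injective by \eqref{green} and Lemma~\ref{unique} with $s=s_0$. Its range is closed by Lemma~\ref{param}(ii).

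Since $Y^{p,q}\subset X^{p,q}$, any $v\in L^{p',q'}_\sigma$ that annihilates the range satisfies the hypothesis of Lemma~\ref{unique} for the reversed motion. So $v=0$, and $A_\Omega$ is a homeomorphism.

Put $u:=A_\Omega^{-1}\PP_Hf$ and $\nabla\pr:=f-D_Vu+\Delta u$. Since $q<n$, Sobolev's inequality provides exactly one choice of $\pr$ in $L^{p,q^*}$, with the required bound.

(ii) Recall that $\lambda\partial_1u=Du-D_Vu$. Suppose $d>0$. The field $u-\CC u$, or $u$ itself if $\Omega=\R^n$, solves a whole-space problem with data in $L^{p,q}_\sigma$. Since $K_D<\infty$, we obtain $\partial_1u\in L^{p,q}$.

Now let $d=0$, and suppose that $\partial_1u\in L^{p,q}$ for all $f\in\mathrm A(\TT;L^q)$. The closed graph theorem and (i) then give $\norm{Du}_{p,q}\le C\norm f_{\mathrm A(\TT;L^q)}$. Take the fields from \eqref{single}, rescaled to period $T$, and translate them along $e_1$ until they are supported in $\Omega$. The translation commutes with $A$ and $D$. Each $f=Au$ has a single Fourier mode in time, so $\norm f_{\mathrm A(\TT;L^q)}=\norm f_{p,q}$. Thus $\lambda^2/|\kappa|$ stays bounded as $\kappa\to0$, a contradiction.
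\end{proof}

\end{document}
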